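\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mean-field Potts model: a short proof]{A short proof of the universality of the mean-field for the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basak and Mukherjee proved that the log partition function of a Potts model with an $n\times n$ interaction matrix $A_n$ is within $o(n)$ of its mean-field approximation when $\tr(A_n^2)=o(n)$. We give a self-contained proof of this theorem in about one page. Each spin is replaced by its conditional law given the preceding spins. This preserves the entropy on average, and the change in energy is controlled by the orthogonality of martingale differences. The argument needs no other hypothesis on $A_n$. It bounds the error by an explicit multiple of $\sqrt{n\tr(A_n^2)}$, and for the standard Potts interaction the constant does not depend on the number of colors.
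\end{abstract}

\maketitle

\section{Introduction}

The Potts model assigns one of $q$ colors to each vertex of a finite graph. With vertex set $[n]:=\{1,\ldots,n\}$ and edge set $E$, a coloring $y\in[q]^n$ receives probability proportional to
\[
\exp\Big\{\beta\sum_{\{i,j\}\in E}1_{y_i=y_j}+B\sum_{i\in[n]}1_{y_i=1}\Big\},
\]
where $\beta$ is the inverse temperature and $B$ the external field. The case $q=2$ is the Ising model. The normalizing constant, or \emph{partition function}, determines the thermodynamics of the model but can rarely be computed.

Basak and Mukherjee \cite{BM} showed that, with $\beta$ scaled by the average degree, the logarithm of the partition function is given to leading order by the mean-field approximation on every sequence of graphs whose average degree diverges. Their theorem also allows weights of both signs and an arbitrary symmetric interaction between colors. The purpose of this paper is to prove it, in that generality, by a direct computation.

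\subsection{Mean-field method}

Let $e_1,\ldots,e_q$ be the standard basis of $\R^q$, and let $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ be the Euclidean inner product and norm. We write $\cP(\Omega)$ for the set of probability measures on a finite set $\Omega$, and regard $\cP([q])$ as a subset of $\R^q$. The entropy of $\nu\in\cP(\Omega)$ is $S(\nu):=-\sum_{\omega}\nu(\omega)\log\nu(\omega)$, with $0\log0=0$.

\begin{defn}\label{defn:model}
Let $q\ge2$, let $A_n$ and $J$ be real symmetric matrices of sizes $n\times n$ and $q\times q$, and let $h\in\R^q$. For $z=(z_1,\ldots,z_n)\in(\R^q)^n$ put
\[
H_n(z):=\frac12\sum_{i,j=1}^nA_n(i,j)\ip{z_i}{Jz_j}+\sum_{i=1}^n\ip{h}{z_i}.
\]
Encode $y\in[q]^n$ by $x(y):=(e_{y_1},\ldots,e_{y_n})$. The log partition function and the Potts measure are
\[
\Phi_n:=\log\sum_{y\in[q]^n}e^{H_n(x(y))},\qquad \mu_n(y):=e^{H_n(x(y))-\Phi_n}.
\]
\end{defn}

This is the model of \cite{BM}. The standard Potts interaction is $J=\beta I_q$. For $\nu\in\cP([q]^n)$ let
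\[
\sG_n(\nu):=\sum_{y\in[q]^n}\nu(y)H_n(x(y))+S(\nu).
\]
Then $\Phi_n-\sG_n(\nu)=\sum_y\nu(y)\log(\nu(y)/\mu_n(y))$, which is non-negative by Jensen's inequality and vanishes only at $\nu=\mu_n$. This is the Gibbs variational principle:
\begin{equation}\label{eq:gibbs}
\sG_n(\nu)\le\Phi_n=\sG_n(\mu_n)\qquad\text{for all }\nu\in\cP([q]^n).
\end{equation}
The \emph{mean-field approximation} to $\Phi_n$ is
\[
\sM_n^*:=\sup_{p\in\cP([q])^n}\sM_n(p),\qquad\text{where}\quad \sM_n(p):=H_n(p)+\sum_{i=1}^nS(p_i).
\]
If $A_n$ has zero diagonal, then $\sM_n(p)=\sG_n(p_1\otimes\cdots\otimes p_n)$, and hence $\sM_n^*\le\Phi_n$. The substance of the problem is the reverse inequality.

The approximation is asymptotically exact on the complete graph \cite{EN,EW}, whereas on sparse locally tree-like graphs the ferromagnetic Ising model follows the Bethe prediction instead \cite{DM}. The main theorem of \cite{BM} states that $\Phi_n-\sM_n^*=o(n)$, for fixed $q$, $J$ and $h$, provided that
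\begin{equation}\label{eq:BM}
\tr(A_n^2)=o(n)\qquad\text{and}\qquad\sup_{v\in[0,1]^n}\norm{A_nv}_1=O(n).
\end{equation}
Its proof adapts the nonlinear large deviations method of Chatterjee and Dembo \cite{CD}. That method has since been sharpened and simplified by Eldan \cite{E18}, Austin \cite{Aus} and Augeri \cite{A20}.

Several later arguments give rates in terms of $\norm{A_n}_F:=\sqrt{\tr(A_n^2)}$, which we quote for the Ising model. Jain, Koehler and Mossel \cite{JKM} used a weak regularity lemma to bound the error by $O((n\norm{A_n}_F)^{2/3})$ up to a logarithmic factor. Jain, Koehler and Risteski \cite{JKR} removed the logarithm with a short argument based on correlation rounding, and also treated general finite alphabets. Eldan \cite{E20} obtained bounds in all Schatten norms, for Ising and Potts models, from a decomposition theorem proved by stochastic localization. El Alaoui and Montanari \cite{EM} then gave an elementary proof of that decomposition. Finally, Augeri \cite{A21} obtained the bound $O(\sqrt n\,\norm{A_n}_F)$ for the Ising model from a transportation-entropy inequality on the discrete cube.

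\subsection{Statement of main theorem}

The bound involves one constant depending on $J$ and one depending on $A_n$.

\begin{defn}\label{defn:constants}
Put $a_{ij}:=A_n(i,j)$ for $i<j$ and $a_{jj}:=\frac12A_n(j,j)$, and define
\[
\kappa:=\max_{s\in[q]}\norm{Je_s},\qquad R_n:=\sum_{j=1}^n\Big(\sum_{i\le j}a_{ij}^2\Big)^{1/2}.
\]
\end{defn}

Always $\kappa\le\sqrt q\max_{r,s}|J_{rs}|$, and $\kappa=|\beta|$ when $J=\beta I_q$.

\begin{thm}\label{thm:main}
For all $n$, $q$, $A_n$, $J$ and $h$ as in Definition \ref{defn:model},
\begin{equation}\label{eq:main}
|\Phi_n-\sM_n^*|\le\kappa R_n\le\kappa\sqrt{\frac{n\tr(A_n^2)}{2}}.
\end{equation}
In particular, if $q$, $J$ and $h$ are fixed and $\tr(A_n^2)=o(n)$, then
\[
\lim_{n\to\infty}\frac1n\Big[\Phi_n-\sup_{p\in\cP([q])^n}\sM_n(p)\Big]=0.
\]
\end{thm}

The last assertion is the theorem of Basak and Mukherjee, without the second condition in \eqref{eq:BM}. For $q=2$ the rate in \eqref{eq:main} is that of \cite{A21}. We do not claim that this rate is optimal. When the eigenvalues of $A_n$ decay quickly, the bounds of \cite{E20} are smaller.

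\begin{cor}\label{cor:graphs}
Suppose that a simple graph on $[n]$ has average degree $d>0$, and that $A_n$ is its adjacency matrix divided by $d$. Then
\[
0\le\frac1n(\Phi_n-\sM_n^*)\le\frac{\kappa}{\sqrt{2d}}.
\]
\end{cor}

\begin{proof}
The diagonal of $A_n$ vanishes, which gives the lower bound. The matrix has $nd$ non-zero entries, each equal to $1/d$. So $\tr(A_n^2)=n/d$, and \eqref{eq:main} gives the upper bound.
\end{proof}

\subsection{Examples}

The first two examples are graphs, and the third has entries of both signs and a non-zero diagonal.

\begin{enumerate}
\item[(a)] For the hypercube $\{0,1\}^d$, Corollary \ref{cor:graphs} bounds the error per vertex by $\kappa/\sqrt{2d}$. For the complete bipartite graph $K_{a,n-a}$ with $1\le a\le n/2$, the average degree is at least $a$, so the error per vertex is at most $\kappa/\sqrt{2a}$.

\item[(b)] Let $A_n$ be the adjacency matrix of a perfect matching, and let $J=\beta I_q$ with $\beta\ne0$. Both $\Phi_n$ and $\sM_n^*$ are additive over the edges. The Potts measure on one edge is not a product measure, so by compactness each edge contributes the same positive amount to $\Phi_n-\sM_n^*$. Thus the hypothesis $\tr(A_n^2)=o(n)$ cannot be replaced by $\tr(A_n^2)=O(n)$.

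\item[(c)] In the Hopfield model $A_n=\frac1n\eta\eta^{\top}$, where $\eta$ is an $n\times m$ matrix of independent uniform signs. For $m\le n$ we have $\E\tr(A_n^2)\le m+m^2/n\le2m$. Hence $\E|\Phi_n-\sM_n^*|\le\kappa\sqrt{nm}$, which is $o(n)$ if $m=o(n)$.
\end{enumerate}

\subsection{Proof technique}

To bound $\sM_n^*$ from below, it suffices to find a random point of $\cP([q])^n$ at which $\sM_n$ has large expectation. We draw a coloring from $\mu_n$ and let $P_i$ be the conditional law of the $i$th color given the first $i-1$ colors. By the chain rule, the expected entropies of the $P_i$ add up to exactly $S(\mu_n)$. It remains to compare energies. For Ising spins $\sigma_i\in\{-1,1\}$, with $m_i:=\E[\sigma_i\mid\sigma_1,\ldots,\sigma_{i-1}]$, the whole comparison reads
\[
\E\sum_{i<j}a_{ij}(\sigma_i\sigma_j-m_im_j)
=\sum_j\E\Big[\sigma_j\sum_{i<j}a_{ij}(\sigma_i-m_i)\Big]
\le\sum_j\Big(\sum_{i<j}a_{ij}^2\Big)^{1/2}.
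\]
The equality is the tower property. The inequality holds because the variables $\sigma_i-m_i$ are orthogonal and have second moment at most one.

The proofs in \cite{CD,BM} also replace each spin by a conditional law, but they condition on \emph{all} the other spins. The entropy is then no longer preserved, and the errors are no longer orthogonal. In \cite{BM} this is handled by second moment estimates and by a net for $\{A_nv:v\in[0,1]^n\}$ built from the spectrum of $A_n$. Conditioning only on the preceding spins makes both unnecessary.

The shortest earlier proofs known to us are that of \cite{JKR} and that of \cite{E20} as simplified in \cite{EM}. The plan of testing $\sM_n$ at a random product measure built from $\mu_n$ is taken from these works. They condition $\mu_n$ on side information: a small set of spins in \cite{JKR}, and a Gaussian observation in \cite{EM}. One must then prove that the conditional covariances are small, bound the entropy lost by conditioning, and balance the two errors. For the covariances, \cite{JKR} uses the correlation rounding lemma (see \cite{RT}), which rests on a pigeonhole argument for mutual information and on Pinsker's inequality, while \cite{EM} uses a comparison of estimators. The present proof needs no decorrelation lemma, loses no entropy, and has no parameter to choose.

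Applying the chain rule to successive conditional laws is a classical device. It underlies Marton's coupling \cite{Mar} and the tensorization of transportation inequalities used in \cite{A21}. Together with martingale estimates, it is the basis of the approach of Dupuis and Ellis \cite{DE} to large deviations. What is new here, as far as we know, is the observation that evaluating $\sM_n$ at these laws proves the theorem directly.

\subsection{Outline}

Section \ref{sec:appl} states two consequences of the bound \eqref{eq:main}. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from two lemmas, which are proved in Section \ref{sec:lemmas}. These two sections use only the definitions above and \eqref{eq:gibbs}. Section \ref{sec:proofappl} contains the proofs for Section \ref{sec:appl}.

\section{Applications of Theorem \ref{thm:main}}\label{sec:appl}

\subsection{Regular graphs}

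It is shown in \cite[Section 2.1]{BM} that ferromagnetic Potts models on regular graphs of diverging degree have the same limiting log partition function as on the complete graph. Theorem \ref{thm:main} gives a rate that is uniform in the graph, the field and the number of colors.

\begin{thm}\label{thm:regular}
Let $A_n$ be $1/d$ times the adjacency matrix of a simple $d$-regular graph on $[n]$, with $d\ge1$, and let $J=\beta I_q$ with $\beta\ge0$. Put
\[
\Psi:=\max_{u\in\cP([q])}\Big\{\frac\beta2\norm{u}^2+\ip{h}{u}+S(u)\Big\}.
\]
Then $0\le\frac1n\Phi_n-\Psi\le\beta/\sqrt{2d}$.
\end{thm}

\subsection{Matrices with a few heavy rows}

Basak and Mukherjee point out that the mean-field approximation is tight for the unscaled adjacency matrix of the star $K_{1,n-1}$, although $\tr(A_n^2)=2(n-1)$ for this matrix. Examples of this kind can be treated by the spectral methods of \cite{A20,E20}. They also follow from \eqref{eq:main}, because $R_n$ depends on the order of the vertices and we are free to choose that order.

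\begin{thm}\label{thm:heavy}
Fix $q$, $J$ and $h$. Suppose that $\tr(A_n^2)=O(n)$, and that there are sets $T_n\subset[n]$ with $|T_n|=o(n)$ and $\sum_{i,j\notin T_n}A_n(i,j)^2=o(n)$. Then $\Phi_n-\sM_n^*=o(n)$.
\end{thm}

For the star, $T_n$ consists of the center.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The following construction applies to any probability measure on $[q]^n$.

\begin{defn}\label{defn:P}
Given $\nu\in\cP([q]^n)$, let $Y=(Y_1,\ldots,Y_n)$ have law $\nu$. Let $\cF_i$ be the $\sigma$-field generated by $Y_1,\ldots,Y_i$, with $\cF_0$ trivial, and set
\[
X_i:=e_{Y_i},\qquad P_i:=\E[X_i\mid\cF_{i-1}].
\]
Thus $P_i\in\cP([q])$ is the conditional law of $Y_i$ given $\cF_{i-1}$. Write $X:=(X_i)_{i\in[n]}$ and $P:=(P_i)_{i\in[n]}$.
\end{defn}

The first lemma is the chain rule for entropy. The second compares the energies of $X$ and $P$.

\begin{lem}\label{lem:entropy}
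For every $\nu\in\cP([q]^n)$, we have $S(\nu)=\sum_{i=1}^n\E S(P_i)$.
\end{lem}

\begin{lem}\label{lem:energy}
For every $\nu\in\cP([q]^n)$, we have $|\E H_n(X)-\E H_n(P)|\le\kappa R_n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sG_n(\nu)=\E H_n(X)+S(\nu)$, the two lemmas give
\begin{equation}\label{eq:key}
|\sG_n(\nu)-\E\sM_n(P)|\le\kappa R_n\qquad\text{for all }\nu\in\cP([q]^n).
\end{equation}
Take $\nu=\mu_n$. By \eqref{eq:gibbs} and \eqref{eq:key},
\[
\Phi_n=\sG_n(\mu_n)\le\E\sM_n(P)+\kappa R_n\le\sM_n^*+\kappa R_n.
\]
Next take $\nu=p_1\otimes\cdots\otimes p_n$ for an arbitrary $p\in\cP([q])^n$. Then $P=p$ almost surely, so
\[
\sM_n(p)\le\sG_n(\nu)+\kappa R_n\le\Phi_n+\kappa R_n.
\]
Taking the supremum over $p$ completes the proof of the first inequality in \eqref{eq:main}. The second follows from the Cauchy--Schwarz inequality:
\[
R_n^2\le n\sum_{j=1}^n\sum_{i\le j}a_{ij}^2\le\frac n2\sum_{i,j=1}^nA_n(i,j)^2=\frac n2\tr(A_n^2).\qedhere
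\]
\end{proof}

\section{Proof of auxiliary lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Almost surely $\nu(Y)=\prod_{i}P_i(Y_i)>0$. Given $\cF_{i-1}$, the color $Y_i$ has law $P_i$, so the conditional expectation of $-\log P_i(Y_i)$ is $S(P_i)$. Hence $S(\nu)=-\E\log\nu(Y)=\sum_i\E S(P_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Put $D_i:=X_i-P_i$. For $i\le j$ the vector $P_i$ is $\cF_{j-1}$-measurable, so $\E\ip{P_i}{JP_j}=\E\ip{P_i}{JX_j}$. Therefore
\[
\E\ip{X_i}{JX_j}-\E\ip{P_i}{JP_j}=\E\ip{D_i}{JX_j}\qquad(i\le j).
\]
As $A_n$ and $J$ are symmetric, the quadratic part of $H_n(z)$ equals $\sum_{j}\sum_{i\le j}a_{ij}\ip{z_i}{Jz_j}$. The linear part has the same expectation at $X$ and at $P$, because $\E X_i=\E P_i$. It follows that
\begin{equation}\label{eq:identity}
\E H_n(X)-\E H_n(P)=\sum_{j=1}^n\E\ip{W_j}{JX_j},\qquad\text{where}\quad W_j:=\sum_{i\le j}a_{ij}D_i.
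\end{equation}
Each $D_i$ is $\cF_i$-measurable and satisfies $\E[D_i\mid\cF_{i-1}]=0$. Thus $\E\ip{D_i}{D_k}=0$ for $i\ne k$, and $\E\norm{D_i}^2=\E\norm{X_i}^2-\E\norm{P_i}^2\le1$. Consequently $\E\norm{W_j}^2\le\sum_{i\le j}a_{ij}^2$. Since $\norm{JX_j}\le\kappa$, the Cauchy--Schwarz inequality yields
\[
|\E\ip{W_j}{JX_j}|\le\kappa\big(\E\norm{W_j}^2\big)^{1/2}\le\kappa\Big(\sum_{i\le j}a_{ij}^2\Big)^{1/2}.
\]
Summing over $j$ in \eqref{eq:identity} proves the lemma.
\end{proof}

\section{Proof of applications}\label{sec:proofappl}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
As in \cite{BM}, the mean-field problem reduces to a single site. The entries of $A_n$ are non-negative and each row sums to one. Using $2\ip{p_i}{p_j}\le\norm{p_i}^2+\norm{p_j}^2$, we get
\[
\sM_n(p)\le\sum_{i=1}^n\Big\{\frac\beta2\norm{p_i}^2+\ip{h}{p_i}+S(p_i)\Big\}\le n\Psi.
\]
Equality holds when all the $p_i$ equal one maximizer in the definition of $\Psi$. So $\sM_n^*=n\Psi$, and Corollary \ref{cor:graphs} applies with $\kappa=\beta$.
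\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Relabeling the vertices changes neither $\Phi_n$ nor $\sM_n^*$, so we may assume that the elements of $T_n$ come last. Then $i\le j$ and $j\notin T_n$ imply $i\notin T_n$. Split the sum defining $R_n$ according to whether $j\in T_n$, and apply the Cauchy--Schwarz inequality to each part. This gives
\[
R_n\le\Big(n\sum_{i,j\notin T_n}A_n(i,j)^2\Big)^{1/2}+\Big(|T_n|\tr(A_n^2)\Big)^{1/2}=o(n),
\]
and the claim follows from the first inequality in \eqref{eq:main}.
\end{proof}

\end{document}
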